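# Heavy to Light Meson Form Factors Beyond the Chiral Limit of Planar 1+1 QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine both $B\to\pi$ form factors of the 't Hooft model through first order in two independent light quark masses. The result holds for any fixed heavy quark mass and throughout the physical region, with a remainder proved to be $O(m^2\ln m)$. The residue of each excited pole is fixed by the squared pion mass times a dipole matrix element, and the correction to the normalization is found explicitly.

## 1. Introduction

In planar 1+1 QCD, the form factors for the decay of a heavy meson into a pion take a simple form when the light quarks are massless. Grinstein and Mende showed that they then reduce to one pole at the $B$ mass, normalized by $f_B/f_\pi$ [1,2]. For nonzero light mass they expected corrections of order $\mu_\pi^2$, and supported this by evaluating triple overlaps of wave functions numerically.

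The massless result has since been extended to nonlocal operators [3], and the decoupling of the massless pion has been rederived [4,6]. Corrections in $1/N_c$ have been studied [5,6], and the spectrum is now understood analytically, also near the chiral limit [7,8]. To our knowledge, the first correction in the light masses has not been calculated for either the shape or the normalization of the form factors.

Both can be calculated. We will see that the triple overlap for $B_n\to B\pi$ collapses to
$$
\mu_\pi^2\int_0^1(1-x)\,\phi_n(x)\,\phi'(x)\,dx ,
$$
where $\phi_n$ and $\phi$ are the wave functions of $B_n$ and $B$. The error is controlled in $n$ well enough to sum the whole tower. Two ideas are borrowed. Kochergin [6] obtained decoupling at zero mass by working where the pion carries no light-cone momentum, and we expand about that configuration. We also use the Fourier representation of the bound state equation, as in [7].

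Section 2 gives the shape of the form factors and section 3 their normalization. Section 4 extracts the slopes at zero mass and checks them against known asymptotics.

## 2. Proof of the Corrections to Pole Dominance

### 2.1. Definitions and statement

Let $B=Q\bar q_1$ and $\pi=q_2\bar q_1$ be ground states, and let $B_n$ be the $Q\bar q_2$ tower. The quark masses are $M,m_1,m_2>0$, in units $g^2N_c/\pi=1$. With $q=p-p'$,
$$
\langle\pi(p')|\bar q_2\gamma_\alpha Q|B(p)\rangle=(p+p')_\alpha f_++q_\alpha f_-,\qquad
S\equiv(\mu_B^2-\mu_\pi^2)f_++q^2f_- . \tag{1}
$$

The 't Hooft operator $H(a,b)$ [9] on $L^2(0,1)$ has the quadratic form
$$
h(u,v)=\int_0^1\Big(\frac{a^2}{x}+\frac{b^2}{1-x}\Big)uv\,dx+E(u,v),\qquad
E(u,v)=\frac12\iint\frac{[u(x)-u(y)][v(x)-v(y)]}{(x-y)^2}\,dx\,dy, \tag{2}
$$
where $x$ is the momentum fraction of the antiquark. We use the following real normalized eigenfunctions:

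- $\phi>0$ is the ground state of $H(m_1,M)$, with eigenvalue $\mu_B^2$.
- $\psi>0$ is the ground state of $H(m_1,m_2)$, with eigenvalue $\mu_\pi^2$.
- $\phi_n$ are the eigenfunctions of $H(m_2,M)$, with eigenvalues $\mu_n^2$ and integrals $c_n=\int\phi_n$.

Our starting point is the published solution of the model at arbitrary masses. The form factors are sums over poles ([2], Eqs. (5.12)–(5.19); see [3] for $m_1\ne m_2$):
$$
f_+(q^2)=\sum_{n\ \rm even}\frac{R_n}{\mu_n^2-q^2},\qquad
S(q^2)=\sum_{n\ \rm odd}\frac{R_n}{\mu_n^2-q^2}. \tag{3}
$$
Above the $B\pi$ threshold the residues are
$$
R_n=-\frac{2\mu_n^2c_nI_n}{\lambda_n}\quad(n\ \text{even}),\qquad R_n=-2\mu_n^2c_nI_n\quad(n\ \text{odd}), \tag{4}
$$
$$
I_n=\int_0^w dx\int_w^1dy\;\psi\Big(1-\frac xw\Big)\,\phi\Big(\frac{y-w}{1-w}\Big)\,\frac{\phi_n(x)-\phi_n(y)}{(x-y)^2}. \tag{5}
$$
Here $\lambda_n=\mu_\pi^2/w-w\mu_n^2$, and the pion momentum fraction $w$ (called $1-\omega$ in [2]) solves
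$$
\mu_n^2=\frac{\mu_\pi^2}{w}+\frac{\mu_B^2}{1-w}. \tag{6}
$$
The two roots describe mirror images of one process. By parity invariance, already used in (1), the two values of $I_n$ differ by the factor $(-1)^{n+1}$ ([6], Eq. (2.36)). Since $\lambda_n$ changes sign, both roots give the same $R_n$. We choose the smaller one. Finally, at zero momentum transfer [10],
$$
f_+(0)=\int_0^1\phi\,\psi\,dx . \tag{7}
$$

The rest of sections 2 and 3 is an analysis of the operator (2). Put
$$
\epsilon=m_1+m_2,\qquad \sigma=\frac{\pi}{\sqrt3},\qquad d_n=\int_0^1(1-x)\,\phi_n\,\phi'\,dx .
$$
We fix $M$ and take $\epsilon$ small. Constants implied by $O(\cdot)$, $\lesssim$ and $\asymp$ may depend on $M$, but not on $n$, $m_1$ or $m_2$. We will prove that
$$
I_n=\mu_\pi^2d_n+O\big(\mu_n^{3/2}\epsilon^2|\ln\epsilon|\big),\qquad |d_n|\lesssim\mu_n^{3/2}\qquad(n\ge1), \tag{8}
$$
and consequently
$$
(\mu_0^2-q^2)f_+(q^2)=\mu_0^2f_+(0)+2\mu_\pi^2q^2\sum_{n=2,4,\dots}\frac{c_nd_n}{\mu_n^2-q^2}+O\big(|q^2|\epsilon^2|\ln\epsilon|\big), \tag{9}
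$$
$$
S(q^2)=(\mu_B^2-\mu_\pi^2)f_+(0)-2\mu_\pi^2q^2\sum_{n=1,3,\dots}\frac{c_nd_n}{\mu_n^2-q^2}+O\big(|q^2|\epsilon^2|\ln\epsilon|\big). \tag{10}
$$
These hold uniformly on every bounded set of complex $q^2$ that stays a fixed distance from the poles with $n\ge1$. This includes the whole physical region and the lowest pole.

### 2.2. Bounds on the spectrum

The quantity $E(u,u)+\|u\|^2$ is the squared $H^{1/2}(0,1)$ norm. It is equivalent to $\sum_j(1+j)u_j^2$, where $u_j$ are the cosine coefficients of $u$. The min–max principle and $\mu_n^2\ge M^2$ give $\mu_n^2\gtrsim n+1$.

Sobolev embedding gives $\|u\|_{10}^2\lesssim h(u,u)+\|u\|^2$. For a Dirichlet form such as $h$, this implies $\|e^{-tH}u\|_\infty\lesssim t^{-5/8}\|u\|$ for $t\le1$ (Varopoulos' theorem, [11], §2.4). Taking $t=1/(1+\mu^2)$, every normalized eigenfunction with eigenvalue $\mu^2$ obeys
$$
\|u\|_\infty\lesssim(1+\mu^2)^{5/8}. \tag{11}
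$$

For $s\ge2$, the function $v=\min\{1,sx,s(1-x)\}$ has $\|1-v\|^2\le2/s$ and $h(v,v)\lesssim\ln s$. Hence
$$
\sum_{\mu_n^2\ge s}c_n^2\le2\|1-v\|^2+\frac{2h(v,v)}{s}\lesssim\frac{\ln s}{s}. \tag{12}
$$

As $a\downarrow0$, the eigenvalues of $H(a,M)$ decrease to those of $H(0,M)$, whose ground state is simple by the Perron–Frobenius theorem. Therefore $\mu_n^2-\mu_B^2\gtrsim\mu_n^2$ for $n\ge1$.

### 2.3. The light endpoint

We need a version of 't Hooft's endpoint law that is uniform as the mass vanishes. Let $u$ be a normalized eigenfunction of $H(a,b)$ with eigenvalue $\mu^2$, where $a$ is small and $0<b\le M$. Let $\beta=a/\sigma+O(a^3)$ be the smallest positive root of $\pi\beta\cot\pi\beta=1-a^2$. Set $\Lambda=\mu^2+b^2+a$ and $N=(1+\mu^2)^{2/3}$. We claim that
$$
u=Cx^\beta+\rho(x),\qquad |C|\lesssim N,\qquad\rho(0)=0,\qquad
|\rho(y)-\rho(x)|\lesssim N\Lambda\,y^{1/4}(y-x)^{3/4} \tag{13}
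$$
for $0\le x<y\le\frac12$. For $u=\phi$ we claim in addition that
$$
(1-x)|\rho'|+x(1-x)^2|\rho''|\lesssim1\qquad(0<x<1). \tag{14}
$$

Let $\theta=\ln\frac{x}{1-x}$. The kernel of $E$ becomes $1/[4\sinh^2\frac12(\theta-\theta')]$, which corresponds to the Fourier multiplier $K(k)=\pi k\coth\pi k-1$. The eigenvalue equation reads
$$
(K+a^2)u=W,\qquad W=[\mu^2(1-x)+a^2-b^2]\,x\,u, \tag{15}
$$
with $|W|\le\Lambda\|u\|_\infty\min(1,e^\theta)$.

Since $K=\sum_{j\ge1}2k^2/(k^2+j^2)$, all zeros of $K+a^2$ are imaginary. They lie at $\pm i\gamma_j$, with $\gamma_0=\beta$ and $j+\frac14<\gamma_j<j+\frac12$ for $j\ge1$. Summing residues gives $u=G*W$, where
$$
G(\theta)=\sum_{j\ge0}A_je^{-\gamma_j|\theta|},\qquad A_j=\frac{\gamma_j}{\pi^2\gamma_j^2-a^2(1-a^2)}. \tag{16}
$$
In particular $A_0\beta\lesssim1$ and $A_j\lesssim1/j$.

Write $G=A_0e^{\beta\theta}+G_1$. The $j=0$ part of $G_1$ is $-2A_0\sinh\beta\theta$ for $\theta>0$ and zero otherwise. Thus, for $0<s\le2$,
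$$
\int|G_1|e^{-\theta}d\theta\lesssim1,\qquad
\int|G_1(\theta+s)-G_1(\theta)|e^{-\theta}d\theta\lesssim s+\sum_{j\ge1}\frac{\min(s,1/j)}{j}\lesssim s^{3/4}.
$$
It follows that $u=Ce^{\beta\theta}+G_1*W$. The second term is $O(\Lambda\|u\|_\infty e^\theta)$, and its increments over a distance $s$ carry an extra factor $s^{3/4}$.

Evaluating at $e^\theta=1/(1+\Lambda)$ gives $|C|\lesssim(1+\Lambda)^\beta\|u\|_\infty$. By (11) this is $O(N)$ once $\beta\le\frac1{24}$. The difference $e^{\beta\theta}-x^\beta$ has $x$-derivative $O(a)$ on $(0,\frac12]$, so (13) follows.

For $u=\phi$, rewrite (15) as $\phi=(K+1)^{-1}[(1-a^2)\phi+W]$. The multiplier $(K+1)^{-1}=\tanh(\pi k)/\pi k$ gains one derivative in the Hölder–Zygmund scale. By iteration, each $\theta$-derivative of $\phi$ is bounded uniformly in $a$. The derivatives of $W$, and hence those of $G_1*W$, are then $O(e^\theta)$. This gives $|\partial_\theta\rho|+|\partial_\theta^2\rho|\lesssim x$, which is (14).

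Two consequences will be used. First, the Feynman–Hellmann formula for the ground state gives $d\mu^2/da=2a\int u^2/x\lesssim1$, so $\mu_0^2-\mu_B^2=O(\epsilon)$.

Second, $h(u,v)=\mu^2\int uv$ holds for every bounded $v$ with $E(v,v)$ and $\int v^2/(1-x)$ finite, even if $v(0)\ne0$. To see this, multiply $v$ by $\min(1,x/\delta)$ and let $\delta\to0$. The products stay bounded in $H^{1/2}$ and so converge weakly. The mass term converges because $u/x$ is integrable.

### 2.4. The pion

Since $K\le\sigma^2k^2$, the trial function $[x(1-x)]^\epsilon$ gives $\mu_\pi^2\lesssim\epsilon$. Thus (13) applies to $\psi$ at both ends, with $N\lesssim1$ and $\Lambda\lesssim\epsilon$. We denote the exponents belonging to $m_1,m_2$ by $\beta_1,\beta_2$.

Let $\theta'=\ln\frac{y}{1-y}$. The eigenvalue equation says that $(K\psi)(\theta')\,d\theta'=d\nu(y)$, where
$$
d\nu=\Big[\mu_\pi^2-\frac{m_1^2}{y}-\frac{m_2^2}{1-y}\Big]\psi(y)\,dy .
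$$
The function $\psi$ decays exponentially in $|\theta|$, and $K$ has a double zero at the origin. So $\nu$ has zero total mass and zero first moment in $\theta'$. Since $\psi>0$, its total variation is at most $2\mu_\pi^2$.

The inverse transform of $1/K-1/\sigma^2k^2$ is $r(\theta)=\sum_{j\ge1}e^{-\gamma_j|\theta|}/\pi^2\gamma_j$, with $\gamma_j$ taken at $a=0$. Therefore
$$
\psi=\text{const}+\int\Gamma_y\,d\nu(y),\qquad
\Gamma_y(x)=r(\theta-\theta')+\frac{|\theta'|-|\theta-\theta'|}{2\sigma^2}. \tag{17}
$$
The norm of $\Gamma_y$ in $L^2(dx)$ is bounded uniformly in $y$. Normalization then gives $\|\psi-1\|\lesssim\epsilon$.

Comparing with (13), both endpoint coefficients of $\psi$ are $1+O(\epsilon)$. Hence
$$
m_1^2\int\frac{\psi\,dy}{y}=\sigma m_1+O(\epsilon^2),\qquad m_2^2\int\frac{\psi\,dy}{1-y}=\sigma m_2+O(\epsilon^2). \tag{18}
$$
Also $\int\psi=1-\frac12\|\psi-1\|^2=1+O(\epsilon^2)$. The condition $\int d\nu=0$ now yields the familiar relation $\mu_\pi^2=\sigma\epsilon+O(\epsilon^2)$.

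### 2.5. The couplings

Fix $n\ge1$. Let $N$ and $\Lambda\asymp\mu_n^2$ be the constants of (13) for $\phi_n$, and let $C_n$ be its endpoint coefficient. From now on $C$ and $\rho$ refer to $\phi$. The smaller root of (6) satisfies
$$
w\asymp\epsilon/\Lambda,\qquad \kappa\equiv\mu_\pi^2/w=(\mu_n^2-\mu_B^2)\,[1+O(w)].
$$
Put $L=\ln(1/w)$, $z=(y-w)/(1-w)$ and $\Phi(y)=\phi(z)$. We write $\approx$ for equality up to $O(N\epsilon^2L)$.

*Removing the pion wave function.* Let $T$ be the integral (5) with $\psi$ replaced by 1. For $x<w<y$, Eq. (13) gives
$$
|\phi_n(x)-\phi_n(y)|\lesssim N\big[\epsilon\ln(y/x)+\Lambda y^{1/4}(y-x)^{3/4}\big].
$$
For $y>\frac12$ the same bound follows from (11). Set $x=w\xi$ and $y=w\eta$. At fixed $\xi$, the inner integral in (5) is at most a constant times
$$
N\epsilon\int_1^{1/w}\frac{\ln(\eta/\xi)+\eta^{1/4}(\eta-\xi)^{3/4}}{(\eta-\xi)^2}\,d\eta
\lesssim N\epsilon\Big[\ln\frac1\xi+(1-\xi)^{-1/4}+L\Big].
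$$
This has $L^2$ norm $O(N\epsilon L)$. Since $\|\psi-1\|\lesssim\epsilon$, the Cauchy–Schwarz inequality gives $I_n\approx T$.

*An exact identity.* Test the equation for $\phi_n$ against $\Phi$, extended by zero to $y<w$. If $E_w$ denotes $E$ restricted to $(w,1)^2$, the result is
$$
\int_w^1\Big(\frac{m_2^2}{y}+\frac{M^2}{1-y}-\mu_n^2\Big)\Phi\phi_n\,dy+E_w(\Phi,\phi_n)=T.
$$
Next rescale the equation for $\phi$ to $(w,1)$ and test it against the restriction of $\phi_n$, as section 2.3 permits:
$$
\int_w^1\Big(\frac{m_1^2}{y-w}+\frac{M^2}{1-y}-\frac{\mu_B^2}{1-w}\Big)\Phi\phi_n\,dy+E_w(\Phi,\phi_n)=0.
$$
Subtracting and using (6) eliminates the confining kernel:
$$
T=\int_w^1\Big(\frac{m_2^2}{y}-\frac{m_1^2}{y-w}-\kappa\Big)\Phi\,\phi_n\,dy. \tag{19}
$$

*Expansion.* Splitting the range at $x=w$, and using (13) below that point and (11) above it, we have
$$
\int_0^1x^{\beta_1-1}\phi_n\,dx=\frac{C_n}{\beta_1+\beta_2}+O(NL). \tag{20}
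$$
Now write (19) as $T=T_1-T_2-T_3+T_4-T_5$, with the following terms.

1. $T_1=m_2^2\int_w^1\Phi\phi_n\,dy/y\approx0$.

2. $T_2=m_1^2\int_0^1\phi(z)\phi_n(y)\,dz/z$. The region $z>w$ contributes $O(N\epsilon^2L)$. For $z<w$ we have $w<y<2w$, so $\phi_n(y)=C_n+O(N\epsilon L)$. Also $m_1^2\int_0^w\phi\,dz/z=\sigma m_1C+O(\epsilon^2L)$. Hence $T_2\approx\sigma m_1CC_n$.

3. $T_3=\kappa\int_0^1\phi\phi_n\,dy$. The two eigenvalue equations give $(\mu_n^2-\mu_B^2)\int\phi\phi_n=(m_2^2-m_1^2)\int\phi\phi_n/x$. Inserting $\phi=Cx^{\beta_1}+O(x)$ and (20) yields $T_3\approx\sigma(m_2-m_1)CC_n$.

4. $T_4=\kappa\int_0^w\phi\phi_n\,dy$. The mean of $\phi\phi_n$ on $(0,w)$ is $CC_n+O(N\epsilon L)$, so $T_4\approx\sigma(m_1+m_2)CC_n$.

5. $T_5=\kappa\int_w^1[\phi(z)-\phi(y)]\phi_n(y)\,dy$. The power $Cx^{\beta_1}$ in $\phi$ contributes at most a constant times $\kappa N\beta_1\int_w^1\ln(y/z)\,dy$. This integral is $O(wL)$, so the contribution is negligible. For the remainder $\rho$, note that $y-z=w(1-y)/(1-w)$. Then (14) and Taylor's theorem give
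$$|\rho(z)-\rho(y)+(y-z)\rho'(y)|\lesssim\min(w,w^2/z),$$
whose integral is $O(w^2L)$. Hence $T_5\approx-\mu_\pi^2\int_0^1(1-y)\rho'\phi_n\,dy$.

Adding these terms,
$$
I_n\approx\sigma m_1CC_n+\mu_\pi^2\int_0^1(1-x)\phi_n\rho'\,dx. \tag{21}
$$
On the other hand, $\phi'=C\beta_1x^{\beta_1-1}+\rho'$ and (20) give
$$
d_n=\frac{m_1}{\epsilon}CC_n+\int_0^1(1-x)\phi_n\rho'\,dx+O(N\epsilon L). \tag{22}
$$
Thus $I_n\approx\mu_\pi^2d_n$. Since $NL\lesssim\mu_n^{3/2}|\ln\epsilon|$, both statements in (8) follow.

### 2.6. Summing the tower

Equations (3) and (4) imply the exact relations
$$
(\mu_0^2-q^2)f_+(q^2)-\mu_0^2f_+(0)=2q^2\sum_{n=2,4,\dots}\frac{\mu_n^2-\mu_0^2}{\lambda_n}\,\frac{c_nI_n}{\mu_n^2-q^2},
$$
$$
S(q^2)-S(0)=-2q^2\sum_{n=1,3,\dots}\frac{c_nI_n}{\mu_n^2-q^2}.
$$
The residue $R_0$, which lies below threshold, has dropped out. The ratio $(\mu_n^2-\mu_0^2)/\lambda_n$ is $1+O(\epsilon)$ uniformly in $n$, and $|\mu_n^2-q^2|\gtrsim\mu_n^2$ on the sets considered.

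By (8), the total error in (9) and (10) is at most a constant times
$$
|q^2|\,\epsilon^2|\ln\epsilon|\sum_n|c_n|\,\mu_n^{-1/2}.
$$
A block $s\le\mu_n^2<2s$ contains $O(s)$ levels. By (12) and the Cauchy–Schwarz inequality it contributes $O(s^{-1/4}\sqrt{\ln s})$ to the sum. These bounds are summable over $s=2,4,8,\dots$, and only $O(1)$ levels lie below 2. This proves (9) and (10).

## 3. Normalization

One constant, $f_+(0)$, remains. By (7) it requires the pion wave function to first order, which we obtain by iterating (17) once.

For $\theta'<0$,
$$
\Gamma_y+\frac{\theta}{2\sigma^2}=r(\theta-\theta')-\frac{\max(\theta'-\theta,0)}{\sigma^2}.
$$
Since $dx\le e^\theta d\theta$, this has $L^2(dx)$ norm $O(y^{1/2})$. In the part of $\nu$ proportional to $m_1^2/y$ we may therefore replace $\Gamma_y$ by $-\theta/2\sigma^2$, with error $O(\epsilon^2)$. By symmetry, in the part proportional to $m_2^2/(1-y)$ we may replace it by $+\theta/2\sigma^2$.

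In the part proportional to $\mu_\pi^2$ we may put $\psi=1$ and use
$$
\int_0^1\Gamma_y\,dy=Y(x)+\frac{\ln[x(1-x)]}{2\sigma^2}+\text{const},\qquad Y(x)=\int_0^1r(\theta-\theta')\,dy=Y(1-x).
$$
With (18), these replacements give
$$
\psi=\text{const}+\frac{m_1\ln x+m_2\ln(1-x)}{\sigma}+\sigma\epsilon\,Y(x)+O(\epsilon^2)
$$
in $L^2$. The constant is fixed by $\int\psi=1+O(\epsilon^2)$. Using $\int_0^1e^{ik\theta}dx=\pi k/\sinh\pi k$, we obtain
$$
\psi(x)=1+m_1\chi(x)+m_2\chi(1-x)+O(\epsilon^2), \tag{23}
$$
where $\chi$ contains no parameters:
$$
\chi(x)=\frac{1+\ln x}{\sigma}+\sigma\int_0^\infty\frac{k\,dk}{\sinh\pi k}
\Big[\frac1{\pi k\coth\pi k-1}-\frac3{\pi^2k^2}\Big]
\Big[\cos\Big(k\ln\frac{x}{1-x}\Big)-\frac{\pi k}{\sinh\pi k}\Big]. \tag{24}
$$

The ratio of decay constants is $f_B/f_\pi=\int\phi\big/\!\int\psi=\int\phi+O(\epsilon^2)$. Hence
$$
f_+(0)=F+O(\epsilon^2),\qquad F=\frac{f_B}{f_\pi}+\int_0^1\phi(x)\,[m_1\chi(x)+m_2\chi(1-x)]\,dx. \tag{25}
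$$
Substitution in (9) and (10) gives the form factors through first order:
$$
\boxed{\begin{aligned}
(\mu_0^2-q^2)\,f_+&=\mu_0^2F+2\mu_\pi^2q^2\sum_{n=2,4,\dots}\frac{c_nd_n}{\mu_n^2-q^2}+O(\epsilon^2|\ln\epsilon|),\\
(\mu_B^2-\mu_\pi^2)f_++q^2f_-&=(\mu_B^2-\mu_\pi^2)F-2\mu_\pi^2q^2\sum_{n=1,3,\dots}\frac{c_nd_n}{\mu_n^2-q^2}+O(\epsilon^2|\ln\epsilon|).
\end{aligned}} \tag{26}
$$

As $\epsilon\to0$ this becomes $f_+=-f_-=(f_B/f_\pi)/(1-q^2/\mu_B^2)$. That is the result of [1], up to the sign convention for the pion state. Setting $q^2=\mu_0^2$ gives the first correction to the Callan–Treiman relation used there:
$$
\frac{R_0}{\mu_0^2}=F+2\mu_\pi^2\sum_{n=2,4,\dots}\frac{c_nd_n}{\mu_n^2-\mu_0^2}+O(\epsilon^2|\ln\epsilon|). \tag{27}
$$

## 4. Analytic Verification

Let a bar denote quantities belonging to $H(0,M)$. As $\epsilon\to0$, $\phi\to\bar\phi_0$ and $\phi_n\to\bar\phi_n$ in $L^2$, with a suitable choice of signs (and along subsequences, should a limiting level be degenerate). The bounds (13) and (14) let us pass to the limit in (22). At fixed $m_1/m_2$,
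$$
d_n\to\bar d_n=\int_0^1(1-x)\,\bar\phi_n\bar\phi_0'\,dx+\frac{m_1}{m_1+m_2}\,\bar\phi_n(0)\,\bar\phi_0(0). \tag{28}
$$
The endpoint term would be lost if the masses were set to zero under the integral defining $d_n$.

Combining the parity identity $m_2\int\phi_n/x=(-1)^nM\int\phi_n/(1-x)$ [12] with the integrated bound state equation gives the endpoint values:
$$
\bar\phi_n(0)=(-1)^n\frac{\bar\mu_n^2\bar c_n}{\sigma M}. \tag{29}
$$

For the rest of this section take $m_1=m_2=m$. The residues plotted in [1] are $\mathcal A_n=R_n/\mu_n^2$. Equation (8) proves their linear approach to zero, which was inferred there from numerical data, and supplies the slopes:
$$
\lim_{m\to0}\frac{\mathcal A_n}{m}=-\frac{4\pi}{\sqrt3}\,\frac{\bar c_n\bar d_n}{\bar\mu_n^2-\bar\mu_0^2},\qquad n=2,4,\dots \tag{30}
$$

Infinitely many of the products $\bar c_n\bar d_n$ are nonzero, so pole dominance does fail at first order. Suppose otherwise. The first term of (28) is square summable in $n$, by (14) and Bessel's inequality, and $\bar\phi_0(0)>0$ by (29). Equations (28) and (29) would then force $\sum\bar\mu_n^4\bar c_n^2<\infty$. The constant function would lie in the domain of $H(0,M)$, which is impossible because $\int M^2dx/(1-x)$ diverges.

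Two checks are available at large spacelike $q^2$. They take this limit after expanding in $m$, so they are formal, and the proof does not use them.

First, the exact $f_+$ falls as $|q^2|^{-1-\beta}$ [2,10]. At large $n$, $\bar\mu_n^2\simeq\pi^2n$ and $\bar\mu_n^4\bar c_n^2\to\pi^2M^2$ [12], so $\bar\phi_n(0)^2\to3$. The endpoint term of (28) dominates the sum in (9), giving
$$
2\mu_\pi^2q^2\sum_{n=2,4,\dots}\frac{\bar c_n\bar d_n}{\bar\mu_n^2-q^2}\simeq-mM\bar\phi_0(0)\ln|q^2|=-\bar\mu_0^2\bar c_0\,\frac{m}{\sigma}\ln|q^2|.
$$
Since $\beta=m/\sigma+O(m^3)$, this is the first-order term of $\bar\mu_0^2\bar c_0|q^2|^{-\beta}$, with the correct coefficient.

Second, the divergences of the vector and axial currents carry factors $M-m$ and $M+m$. When one chirality of the scalar density dominates, as it does at large momentum, they require $(f_++f_-)/f_+\to2m/(M+m)$. To first order, (9) and (10) give
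$$
f_++f_-=\mu_\pi^2\Big[\frac{\bar c_0}{\bar\mu_0^2-q^2}-2\sum_{n\ge1}\frac{\bar c_n\bar d_n}{\bar\mu_n^2-q^2}\Big].
$$
Completeness, $\sum\bar c_n\bar\phi_n=1$, together with $\bar d_0=\frac12$, yields $\sum_{n\ge1}\bar c_n\bar d_n=\frac12[\bar c_0-\bar\phi_0(0)]$. The ratio therefore tends to $\mu_\pi^2\bar\phi_0(0)/\bar\mu_0^2\bar c_0=2m/M$, as required at this order.

## 5. Conclusions

Equation (26) extends the single pole formula of planar 1+1 QCD to first order in the light quark masses, for any ratio of those masses. It gives the shape and normalization of both form factors throughout the physical region, with a bounded remainder.

The underlying result is Eq. (8). The operator $(1-x)\partial_x$ measures the light-cone distance of the antiquark from the center of momentum, so $d_n$ is a transition dipole moment. Vector and axial currents are dual in two dimensions, which makes (8) a Goldberger–Treiman relation for the entire tower. A four-dimensional analogue in a quark model is discussed in [13].

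Our constants depend on $M$ and on the range of $q^2$, and we claim no uniformity as either becomes infinite. The first check in section 4 indicates that powers of $m\ln|q^2|$ must be resummed at very large momentum.
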